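# Combinatorial Auctions on Unknown Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a diffusion auction, the seller reaches most buyers only through invitations sent by their competitors. We determine how much of the value of the whole network she can still obtain when she sells many different items. Valuations are drawn independently from a known common distribution, while the network and its size are unknown. For subadditive valuations we give a mechanism in which truthful bidding and full invitation are dominant strategies and no buyer is ever paid. On every network it obtains an absolute constant fraction of the optimal expected welfare of all reachable buyers, whatever the number of items. For additive, unit-demand and matroid-constrained buyers with independent item values, the same construction obtains a constant fraction of the optimal revenue. With complements both guarantees are impossible. Even on trees with at most $n$ buyers, no randomized mechanism without deficit guarantees more than an $O(\log\log n/\log n)$ fraction of either optimum.

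## 1 Introduction

An auction can only allocate goods among the people who hear about it. On a social network the news travels through the bidders, who have good reason to keep rivals out. Diffusion auctions [Li et al., 2017] are designed so that inviting every neighbor is a dominant strategy. Li, Hao, Zhao and Yokoo [2019] found a class of such auctions for one item, all at least as good as the Vickrey auction among the seller's neighbors, and left revenue maximization open. The purpose of diffusion, however, is to reach the rest of the network. *Can a diffusion auction compete with the best auction in which every reachable buyer is present from the start?*

Exact efficiency forces a deficit [Li et al., 2020], so one must approximate. For a single item, Zhang et al. [2023] show that no mechanism is revenue-optimal on all networks. They and Huang et al. [2025] give ratios that depend on the prior or on the network. Zhang et al. [2026] approximate welfare for identical items and bounded values. With several items even incentive compatibility has been difficult. The first multi-unit proposals [Zhao et al., 2018; Kawasaki et al., 2020] turned out to be manipulable; see Guo et al. [2025], who repair the second and also treat single-minded buyers. Incentive-compatible combinatorial frameworks are given by Fang et al. [2024] and Li et al. [2024]. To our knowledge, no published mechanism for heterogeneous items guarantees a constant fraction of the optimum of the whole network.

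This paper answers the question for buyers with a common prior. The first part introduces the *rationed diffusion mechanism* (RDM), which is incentive-compatible on all directed graphs (Theorem 1). It obtains a constant fraction of the optimal welfare for every prior over subadditive valuations (Theorem 2). It also obtains a constant fraction of the optimal revenue in the standard matroid-constrained additive model (Theorem 3). Each item may have a single copy, and values may be unbounded. The second part shows that no constant is possible once complements are allowed (Theorem 4).

Both parts rest on one observation. If a buyer would receive an offer after hiding a large part of the network, she must be treated at least as well when she reveals it. A large network therefore inherits obligations from the small networks inside it. We show that half the buyers of a market of size $N$ can receive offers while only $O(N^{0.9})$ obligations are inherited. We also show that $\Omega(N^{0.51})$ obligations are unavoidable. Subadditive buyers can work around the items lost in this way. With complements the obligations must be bought back, and an exponent above $1/2$ makes this unaffordable.

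Several tools are borrowed. Breadth-first priorities appear in Kawasaki et al. [2020], and rationing each buyer in expectation is due to Alaei [2011]. The random scores and the mirror argument in Theorem 2 come from Correa and Cristi [2023], and bidding an independent copy of the competition comes from Feldman et al. [2013]. For related recent constructions see MacRury et al. [2026] and Chawla and Dang [2026]; we claim no new prophet inequality. We turn online allocation into prices as Banihashem et al. [2024] do. Theorem 3 uses two results of Chawla and Miller [2016], and Theorem 4 uses the critical Tokunaga trees of Kovchegov and Zaliapin [2018].

## 2 Preliminaries

A seller $s$ owns a finite set $M$ of items and is a node of a finite directed graph. The other nodes are buyers, with distinct labels in $\mathbb N$. Buyer $i$ has a private type $(v_i,r_i)$. Here $r_i$ is her set of out-neighbors, and $v_i:2^M\to\mathbb R_{\ge0}$ is monotone with $v_i(\emptyset)=0$. A valuation is *subadditive*, or free of complements, if $v(A\cup B)\le v(A)+v(B)$ for all $A,B$.

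Buyer $i$ reports a valuation and invites a set $r_i'\subseteq r_i$. The seller invites all her neighbors. The buyers reachable from $s$ through invitations *join*. A mechanism sees only their reports, gives them disjoint bundles and charges them payments. Utility is value minus payment.

**Definition 1.** A randomized mechanism is *incentive-compatible* (IC) if reporting $(v_i,r_i)$ maximizes $i$'s utility for all reports of the others and all outcomes of the coins. It is *individually rational* (IR) if reporting $v_i$ always gives nonnegative utility. It is *interim* IC and IR if, on every network, these conditions hold in expectation over the coins and the others' valuations when the others are truthful.

The network is arbitrary. The valuations are independent draws from a distribution $F$ with $\mathbb E\,v(M)<\infty$. The mechanism knows $F$ but has no information about the network beyond the reports. Our benchmarks concern $n$ buyers who are all present: $W^*(n)$ is the expected maximum welfare, and $Rev^*(n)$ is the optimal expected revenue of a Bayesian incentive-compatible, interim IR auction. Both are nondecreasing in $n$, and $Rev^*(n)\le W^*(n)$.

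Given the reports, let $V$ be the set of joined buyers and $n=|V|$. Let $V_{-i}$ be the set of buyers who still join when $i$ is deleted, and put $x_i=|V_{-i}|$ and $d_i=V\setminus V_{-i}$. Following Li et al. [2019], the *critical diffusion nodes* of $i$ are $C_i=\{b\in V: i\in d_b\}$. We use two elementary facts.

* **(G1)** The sets $d_i$ are nested or disjoint. They are the subtrees of the *dominator tree* rooted at $s$, in which $C_i$ is the path to $i$ without its root. Every member of $d_i$ is reachable from $i$ inside $d_i$.
* **(G2)** The sets $V_{-i}$, $C_i$ and $V_{-b}$ for $b\in C_i$ do not change when a buyer outside $V_{-i}$ changes her invitations. Indeed, a path from $s$ that avoids $i$, or stops on first reaching $i$, uses only invitations of $s$ and of $V_{-i}$.

Set $d_s=V\cup\{s\}$ and $x_s=-1$. If $a$ is the parent of $b$ in the dominator tree, let
$$e_b=|d_a|-1-|d_b|=x_b-x_a-1.$$
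This is the total size of the subtrees of $b$'s siblings.

## 3 Auction Mechanism without Complements

We first need a test that most buyers with small $d_i$ pass, but that few buyers on any one path of the dominator tree pass. A buyer's own invitations must not affect her result.

**Definition 2.** For integers $z\ge1$ and $e\ge0$, let $\lambda(z,e)=1+e/z$ if $z\le e$, and $\lambda(z,e)=1$ otherwise. The *lightness* of buyer $i$ is
$$\Lambda(i)=\prod_{b\in C_i}\lambda(x_i-x_b+1,\;e_b).$$

The number $x_i-x_b+1$ is the size that $d_b$ would have if $i$ invited nobody. Thus $\Lambda(i)$ is large when the path to $i$ enters branches that are small compared with their siblings. Note that $\lambda$ is nonincreasing in $z$.

**Lemma 1.** *For every buyer $g$ and integer $U\ge1$,*
$$\sum_{i\in C_g:\;x_i<U}\Lambda(i)^{1/3}\le U.$$

*Proof.* We have $\sum_{z=1}^{e}(2e/z)^{1/3}\le\frac32\,2^{1/3}e\le2e$. Hence, for all integers $y\ge0$,
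$$\sum_{z=1}^{y}\lambda(z,e)^{1/3}\le y+e.\tag{1}$$
Number the nodes of the dominator path from $s$ to $g$ as $0,1,\dots,m$. For $l\le k$ put
$$z_{lk}=x_k-x_l+1,\qquad \omega_{lk}=\prod_{l<b\le k}\lambda(z_{bk},e_b)^{1/3}.$$
We show by downward induction on $l$ that
$$\sum_{k\ge l:\;z_{lk}\le y}\omega_{lk}\le y\quad\text{for all integers }y\ge0.\tag{2}$$
This is clear for $l=m$. Passing from $l$ to $l-1$ increases each $z_{lk}$ by $e_l+1$ and multiplies its weight by $\lambda(z_{lk},e_l)^{1/3}$. It also adds one term with $z=\omega=1$.

If $y\le e_l+1$, only the new term can occur. Otherwise put $y'=y-e_l-1$. Since $\lambda$ is nonincreasing, (2) and summation by parts bound the old terms by $\sum_{z\le y'}\lambda(z,e_l)^{1/3}$. By (1) this is at most $y-1$, which completes the induction.

Finally take $l=0$ and $y=U+1$, and remove the term $k=0$. ∎

**Lemma 2.** *For every $K>0$, at most $K^5\sqrt n$ buyers satisfy both $|d_i|<K$ and $\Lambda(i)<K^3$.*

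*Proof.* Let $\bar\Lambda(i)=\prod_{b\in C_i}\lambda(|d_b|,e_b)$, with $\bar\Lambda(s)=1$. Then $\bar\Lambda(i)\le\Lambda(i)$. Define $w(i)=|d_i|^{1/2}\bar\Lambda(i)^{-3/2}$.

For the children $b$ of a node $a$, the numbers $y_b=|d_b|/(|d_a|-1)$ sum to $1$, and
$$\sum_b w(b)=(|d_a|-1)^{1/2}\,\bar\Lambda(a)^{-3/2}\Big(\sum_{y_b\le1/2}y_b^2+\sum_{y_b>1/2}\sqrt{y_b}\Big).$$
The bracket is at most $1/2$ if no $y_b$ exceeds $1/2$. If one does, say $y$, the bracket is at most $(1-y)/2+\sqrt y\le1$. So the children of a buyer $a$ have total weight at most $w(a)$, and the children of $s$ have total weight at most $\sqrt n$. Consequently any set of buyers with disjoint subtrees has total weight at most $\sqrt n$.

Take the topmost buyers satisfying both conditions. Their subtrees are disjoint and contain all such buyers. Each of them has $|d_i|\le K^{1/2}|d_i|^{1/2}\le K^5w(i)$. Summing proves the lemma. ∎

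Rank the joined buyers by breadth-first search from $s$, scanning each buyer's invitees in label order. A buyer's rank and her list of predecessors are fixed before her invitations are scanned, so she cannot affect them.

Draw $\sigma$ uniformly from $\{0,\dots,4\}$. For $t\ge0$ put
$$N_t=2^{\sigma+5t},\qquad K_t=2^{(t-1)/2},$$
and let $N_{-1}=0$. *Block $t$* consists of the buyers with rank in $(N_{t-1},N_t]$.

**Definition 3.** Let $i$ be in block $t$.

1. For $c\in r_i'$, let $d_i(c)$ be what $d_i$ would be if $i$ invited only $c$. Call $c$ *short* if $|d_i(c)|\le2N_t$.
2. Start with $D_i=\{i\}$. Add the sets $d_i(c)$ of short invitees in label order, until $|D_i|\ge K_t$ or none remains.
3. Buyer $i$ is *live* if $x_i<2N_t$. She is a *candidate* if she is live and either $\Lambda(i)\ge K_t^3$ or $|D_i|\ge K_t$.
4. Let $\Gamma_t$ be the union of $V_{-a}\cup D_a$ over all live buyers $a$ in blocks before $t$. Buyer $i$ is *active* if she is a candidate and $i\notin\Gamma_t$.

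Note that $d_i=\{i\}\cup\bigcup_{c\in r_i'}d_i(c)$ and $|D_i|\le K_t+2N_t\le3N_t$.

Part 4 deals with a difficulty of multi-item sales. By changing who else receives an offer, a buyer could change which items are left for her. The set $\Gamma_t$ contains every buyer whose additional invitations could do this.

An *offer rule* assigns a menu to each block $t$ and each set $R\subseteq M$. A menu is a list of subsets of $R$ with nonnegative prices, at least one of them zero, together with a tie-breaking rule. It may depend on $\sigma$ and on further coins drawn in advance. Each rank has its own independent tie-breaking coins.

> **Algorithm 1: Rationed Diffusion Mechanism (RDM)**
>
> 1. Draw the coins. Compute the blocks, the candidates and the active buyers.
> 2. For each buyer $i$ in order of rank, say in block $t$:
>    * obtain $R_i$ from $M$ by deleting the bundles $A_a$ of all earlier buyers of block $t$ and of all candidates of earlier blocks;
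>    * let $A_i$ maximize her reported utility in the menu for $(t,R_i)$.
> 3. Each active buyer $i$ receives $A_i$ and pays its price. All others receive and pay nothing.

**Theorem 1.** *For every offer rule and arbitrary valuations, RDM is feasible, IR and IC, and all payments are nonnegative.*

*Proof.* Active buyers are candidates. So if an active buyer $a$ precedes $i$, then $A_a$ is deleted from $R_i$, which gives feasibility. IR and nonnegative payments follow from the form of the menus.

Fix the coins and the reports of everyone except $i$, who is in block $t$. Her reported valuation affects neither her menu nor whether she is active. It therefore suffices to show that if she is active when she invites $r_i'$, then she is active with the same menu when she invites $r_i\supseteq r_i'$.

By (G2), $x_i$ and $\Lambda(i)$ do not change. The condition $|D_i|\ge K_t$ says that $i$ and the sets $d_i(c)$ of all her short invitees together contain at least $K_t$ buyers. More invitations preserve this. So $i$ remains a candidate.

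Let $a$ be in an earlier block. If $a$ was not live, she is still not live, because $V_{-a}$ can only grow. If $a$ was live, then $i\notin V_{-a}\cup D_a$, because $i$ was active. By (G2), $V_{-a}$ and $\Lambda(a)$ do not change. For each invitee $c$ used in building $D_a$, buyer $i$ does not join when $a$ invites only $c$, so $d_a(c)$ does not change. For an invitee that was not short, $d_a(c)$ can only grow. Hence the construction of $D_a$ uses the same invitees and gives the same set.

Thus $\Gamma_t$ and the candidates of all earlier blocks are unchanged, and $i$ remains active. By induction on rank, all her predecessors choose the same bundles. So $R_i$ and her menu are unchanged. ∎

As an example, let the network be a path $s,1,\dots,n$, so that every buyer has lightness $1$. For $t\ge2$, buyer $i$ of block $t$ is a candidate exactly when $K_t\le n-i+1\le2N_t$. A buyer who cuts the path becomes its last node and receives no offer. The mechanism can therefore withdraw the offers of early buyers as the path grows, without compensating them. The next lemma shows that most early offers are withdrawn on every graph.

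Put $h_u=\lfloor N_u\min\{1,5/K_u\}\rfloor$. Then
$$\sum_{u\ge0}\frac{h_u}{N_u}\le6+\sum_{u\ge6}5\cdot2^{-(u-1)/2}<10.\tag{3}$$

**Lemma 3.** *Suppose that $N_t\le n<2N_t$. Then each block $u<t$ has at most $h_u$ candidates, and block $t$ has at least $N_t/2$ active buyers. For every $n\ge1$, such a $t$ exists with probability $1/5$.*

*Proof.* Such a $t$ exists exactly when $\sigma\equiv\lfloor\log_2n\rfloor\pmod 5$.

Let $t\ge1$. Each live buyer $a$ of an earlier block has
$$|d_a|>n-2N_{t-1}>\max\{n/2,\;2N_{t-1}\}.$$
By (G1), these buyers lie on one path of the dominator tree. We claim that if $a$ is strictly above another such buyer $g$, then
$$D_a\subseteq d_a\cap V_{-g}.\tag{4}$$
Indeed, if $g\in d_a(c)$, then $d_g\subseteq d_a(c)$ by (G1), so $c$ is not short. For short $c$, all of $d_a(c)$ is therefore reached without $g$. So is $a$ herself, which proves (4).

Fix $u<t$. By Lemma 1, at most $2N_u/K_u$ live buyers of block $u$ have lightness at least $K_u^3$. Let $a_1,\dots,a_k$, from top to bottom, be its live buyers with $|D_a|\ge K_u$. By (4), the sets $D_{a_1},\dots,D_{a_{k-1}}$ are disjoint subsets of $V_{-a_k}$. Hence $k-1\le2N_u/K_u$. The block has at most $4N_u/K_u+1\le5N_u/K_u$ candidates, and trivially at most $N_u$. This proves the first claim.

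Let $g$ be the lowest live buyer of the earlier blocks, if there is one. By (4), $\Gamma_t\subseteq V_{-g}\cup D_g$. Therefore $|\Gamma_t|\le5N_{t-1}$. This bound also holds when there is no such buyer, in particular when $t=0$.

Since $n<2N_t$, every buyer of block $t$ is live and all her invitees are short. A non-candidate of this block thus has $|d_i|<K_t$ and $\Lambda(i)<K_t^3$. As $K_t^{10}\le N_t/32$, Lemma 2 bounds their number by $\sqrt{N_t/32}\sqrt{2N_t}=N_t/4$. The number of active buyers is at least
$$N_t-N_{t-1}-5N_{t-1}-N_t/4\ge N_t/2.\qquad∎$$

It remains to choose the menus. The next lemma is a form of transport duality, used for online allocation by Banihashem et al. [2024].

**Lemma 4.** *Let $(v,A)$ be a random pair with $v\sim F$ and $A\subseteq R$. There is a menu on $R$ from which a buyer $v\sim F$ chooses a bundle $A'$ with the same distribution as $A$ and with $\mathbb E\,v(A')\ge\mathbb E\,v(A)$.*

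*Proof.* Let $\pi$ be the distribution of $A$. For price vectors $p$ on its support, consider
$$\Phi(p)=\mathbb E\max_B\,[v(B)-p(B)]+\sum_B\pi(B)p(B).$$
This function is continuous and is unchanged by adding a constant to all prices. When $\min p=0$, it is at least $\sum_B\pi(B)p(B)$. So it has a minimizer with $\min p=0$.

Lower the prices of a family $\mathcal B$ of bundles by $\varepsilon$, and let $\varepsilon\to0$. Minimality shows that, with probability at least $\pi(\mathcal B)$, some utility-maximizing bundle lies in $\mathcal B$. By the fractional form of Hall's theorem, ties can be broken at random so that $A'\sim\pi$.

Finally, $\mathbb E[v(A')-p(A')]\ge\mathbb E[v(A)-p(A)]$, and the two expected prices are equal. ∎

**Theorem 2.** *For every distribution $F$ over subadditive valuations there is an offer rule with the following property. On every network with $n$ reachable buyers, the expected welfare of RDM is at least $W^*(n)/1760$.*

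*Proof.* Fix $\sigma$ and put $q_t=1/(22N_t)$. Draw $22N_t$ valuations, allocate optimally among them, and select one of these buyers uniformly. Call her valuation and bundle $(v,S)$ a *$t$-pair*. Then $v\sim F$ and
$$\Pr[j\in S]\le q_t\quad(j\in M),\qquad \mathbb E\,v(S)=q_tW^*(22N_t).\tag{5}$$

*Scores.* Consider an infinite tree in which a node of type $t$ has $2N_t$ children of type $t$ and, for every $u\ge0$, a further $2h_u$ children of type $u$. Each node of type $t$ carries the bundle of an independent $t$-pair. The *score* of a node is the vector whose $j$th entry is the largest number of nodes on a downward path from it along which every bundle contains $j$.

By (3) and (5), the expected number of children of a node whose bundles contain $j$ is at most $\frac{2}{22}\big(1+\sum_uh_u/N_u\big)<1$. So almost surely only finitely many such paths start at any node, and all scores are finite. Call the score of a type-$t$ node a *$t$-score*.

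Taking maxima coordinatewise, let $Y$ be the maximum of an independent family containing $h_u$ $u$-scores for every $u$. It is finite almost surely by the same bound. Let $Z^t$ be the maximum of $N_t$ independent $t$-scores. By construction, a $t$-score has the form
$$b_j=\mathbf 1[j\in S]\,(1+X_j).\tag{6}$$
Here $X$ is independent of $(v,S)$. It is distributed as the maximum of two copies of $Y$ and two copies of $Z^t$, all independent.

*The offer rule.* The mechanism draws $Y,Z^0,Z^1,\dots$ independently, as coins. Given these coins, the menu for $(t,R)$ is the one provided by Lemma 4 for the pair $(v,A)$ with
$$A=\{j\in R:\ b_j>\max(Y_j,Z^t_j)\},\tag{7}$$
where $(v,S,X)$ is fresh and $b$ is given by (6).

Fix the network. Compare RDM with a reference process in which each buyer has her own independent $(v,S,X)$ and is assigned the bundle (7). Given $Y,Z^0,Z^1,\dots$ and the earlier bundles, the next bundle has the same distribution in both processes. So the histories have the same distribution. By Lemma 4, every buyer's expected value for $A_i$ is at least as large in RDM as in the reference process.

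*The reference process.* Suppose that $N_t\le n<2N_t$. Let $i$ be in block $t$, with data $(v,S,X)$ and score $b$. The candidates depend only on the network and on $\sigma$. By Lemma 3, we can add independent scores to those of the candidates of earlier blocks so that their maximum $Y'$ is distributed as $Y$. In the same way, complete the scores of $i$'s predecessors in block $t$ so that their maximum $Z'$ is distributed as $Z=Z^t$. Then $(v,S),X,Y,Y',Z,Z'$ are independent.

Let $X'=\max(Y,Y',Z,Z')$ and
$$H=\{j:b_j>X'_j\}=\{j\in S:X_j\ge X'_j\}.$$
The vectors $X$ and $X'$ are independent and identically distributed. Exchanging them turns $H$ into a set that covers $S$ together with $H$. Subadditivity gives $\mathbb E\,v(H)\ge\frac12\mathbb E\,v(S)$.

If $Y'_j\le Y_j$ and $Z'_j\le Z_j$, then by (7) no bundle deleted from $R_i$ contains $j$. Therefore
$$A_i\supseteq\{j\in H:\ Y'_j\le Y_j,\ Z'_j\le Z_j\}.$$
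Exchanging $Y$ with $Y'$, or $Z$ with $Z'$, preserves $H$ and the joint distribution. The four resulting versions of the set on the right cover $H$. Hence
$$\mathbb E\,v(A_i)\ge\tfrac14\mathbb E\,v(H)\ge\tfrac18q_tW^*(22N_t)\ge\tfrac18q_tW^*(n).$$
The active buyers also depend only on the network and on $\sigma$. By Lemma 3, the expected welfare is at least
$$\frac15\cdot\frac{N_t}2\cdot\frac{W^*(n)}{8\cdot22N_t}=\frac{W^*(n)}{1760}.\qquad∎$$

We turn to revenue. A *matroid-constrained additive* buyer has $v(S)=\max\{\sum_{j\in I}v_j: I\subseteq S,\ I\in\mathcal I\}$, where $\mathcal I$ is a known matroid. The item values $v_j$ are independent and atomless. This includes additive and unit-demand buyers.

Let $P$ be the matroid polytope. Let $Rev_q$ be the optimal revenue from one buyer when each item $j$ may be sold with probability at most $q_j$. Chawla and Miller [2016, Section 3] prove the following.

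* **(R1)** There are $q^1,\dots,q^n\in P$ with $\sum_iq^i_j\le1$ for all $j$ and $Rev^*(n)\le\sum_iRev_{q^i}$.
* **(R2)** There is an absolute constant $c_0$ such that, for every $q\in\frac12P$, some two-part tariff earns at least $Rev_q/c_0$. The tariff has an entry fee $f\ge0$ and item prices $p_j\ge0$ with $\Pr[v_j>p_j]\le q_j$. It restricts purchases to a matroid $\mathcal I'\subseteq\mathcal I$.

**Theorem 3.** *For matroid-constrained additive buyers there is an offer rule with the following property. On every network with $n$ reachable buyers, the expected revenue of RDM is at least $Rev^*(n)/(3080\,c_0)$.*

*Proof.* Mechanisms can be mixed, so $Rev_q$ is concave in $q$. It is also nonnegative. For block $t$, apply (R1) to $2N_t$ buyers, average the vectors and divide by $11$. This gives $q\in\frac12P$ with
$$q_j\le\frac1{22N_t},\qquad Rev_q\ge\frac{Rev^*(2N_t)}{22N_t}.$$
Take the tariff from (R2), and let $\tau$ be its revenue. The menu for $(t,R)$ offers the subsets of $R$ in $\mathcal I'$ at the item prices $p_j$. If item payments make up at least $\tau/7$, it charges no fee. Otherwise it charges the fee $f/4$. Buying nothing is free. Ties are broken in favor of entry and against items with $v_j\le p_j$.

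Let $N_t\le n<2N_t$, and let $i$ be in block $t$. A buyer of block $u$ takes any given item with probability at most $1/(22N_u)$. By Lemma 3 and (3), each item lies in $R_i$ with probability at least $1/2$. Moreover, $R_i$ is independent of $v_i$.

Let $I\in\mathcal I'$ be her surplus-maximizing set when all items are available, and let $\xi$ be its surplus before the fee. In a matroid, deleting other elements does not remove an element from the greedy solution. So without a fee she buys all of $I\cap R_i$, and her expected payment is at least half the item payments of the tariff.

For the other case, fix a valuation with $\xi\ge f$. The surplus of $I\cap R_i$ lies in $[0,\xi]$ and has mean at least $\xi/2$. It is therefore at least $f/4$ with probability at least $1/3$. So the reduced fee collects at least $1/12$ of the fee revenue of the tariff.

In both cases an active buyer pays at least $\tau/14$ in expectation. By Lemma 3, the expected revenue is at least
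$$\frac15\cdot\frac{N_t}2\cdot\frac{Rev^*(n)}{14\cdot22N_t\,c_0}=\frac{Rev^*(n)}{3080\,c_0}.\qquad∎$$

## 4 Auction Mechanism with Complements

We now show that no constant guarantee extends to general valuations. The first step is a converse to Lemma 3: every way of making offers to many buyers creates substantially more than $\sqrt N$ obligations on some path.

In this section trees are rooted, the children of each node are ordered, and $|T|$ is the number of nodes. A node *prunes* a tree by deleting a final segment of her list of children, together with their subtrees.

**Lemma 5.** *Let $N=4.5^\ell$ for an integer $\ell\ge0$, and let $\delta>0$. Let $\mathcal A$ be a set of pairs $(T,i)$ with $i$ a node of $T$. Suppose that every tree with $N/8\le|T|\le6N$ has at least $\delta|T|$ nodes $i$ with $(T,i)\in\mathcal A$.*

*Then there is a tree $T^*$ with at most $6N+1$ nodes, a leaf $z$, and at least $\delta^2N^{0.51}/128$ ancestors $i$ of $z$ with the following property: $i$ can prune $T^*$, removing $z$, to a tree $T$ with $(T,i)\in\mathcal A$.*

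*Proof.* Discard from $\mathcal A$ all pairs whose trees are outside the stated size range. We compare a random tree, which contains many pairs of $\mathcal A$, with a random process that grows along one path.

*A random tree.* Write $T_1\circ T_2$ for the tree obtained by making the root of $T_1$ the first child of the root of $T_2$. Every tree with more than one node has a unique such decomposition. A single node has *order* $0$. The order of $T_1\circ T_2$ is the larger of the two orders if they differ, and their common value plus one otherwise.

Let $p=4/9$ and $B=2/p=4.5$. We define a distribution $\mu_\ell$ on trees of order $\ell$. The distribution $\mu_0$ is concentrated on the single node. For $\ell\ge1$:

* with probability $p^\ell$, join two independent $\mu_{\ell-1}$-trees;
* for each $u<\ell$, with probability $(1-p)p^u$, join a $\mu_u$-tree and an independent $\mu_\ell$-tree, with a fair coin deciding which comes first.

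The number of recursive steps at order $\ell$ is geometric. By induction, the size has a finite mean $\alpha_\ell$ and a finite second moment $\beta_\ell$. Conditioning on the first step gives
$$p^\ell\alpha_\ell=(1-p)\sum_{u<\ell}p^u\alpha_u+2p^\ell\alpha_{\ell-1}.$$
The solution is $\alpha_\ell=(B^\ell+1-p)/(2-p)$, which lies in $[B^\ell/2,B^\ell]$. In the same way,
$$p^\ell\beta_\ell\le(1-p)\sum_{u<\ell}p^u\beta_u+2p^\ell\beta_{\ell-1}+2p^\ell\alpha_\ell^2.$$
Since $3/B+2\le3$, induction gives $\beta_\ell\le3B^\ell\alpha_\ell$. Trees larger than $6N$ therefore contribute at most $\alpha_\ell/2$ to the mean size. Trees smaller than $N/8$ contribute at most $N/8$. Hence
$$\sum_{(T,i)\in\mathcal A}\mu_\ell(T)\ge\delta N/8.\tag{8}$$

*A growth process.* Start with a single marked node. At each step, draw a tree $H$ from $\eta=\sum_{u\ge0}(1-p)p^u\mu_u$ and toss a fair coin.

* On heads, attach $H$ as a new last subtree of the marked node.
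* On tails, give the marked node a new last child, append the subtrees of the root of $H$ after it, and move the mark to that new child.

Let $\nu(T,i)$ be the probability that the process ever has tree $T$ and mark $i$. Suppose that $T=T_1\circ T_2$. Let $T'$ be the part containing $i$, and let $H$ be the other part. Conditioning on the first step gives
$$\nu(T,i)=\tfrac12\eta(H)\,\nu(T',i).$$

*The comparison.* Let $Q_\ell=\sum_{(T,i)}\mu_\ell(T)^2/\nu(T,i)$, so that $Q_0=1$. For $\ell\ge1$, split the sum according to the orders of $H$ and $T'$. Each contribution below counts both possible positions of $H$.

| order of $H$ | order of $T'$ | $\mu_\ell(T)$ | contribution |
|---|---|---|---|
| less than $\ell$ | $\ell$ | $\frac12\eta(H)\mu_\ell(T')$ | $(1-p^\ell)Q_\ell$ |
| $\ell$ | $u<\ell$ | $\frac12(1-p)p^u\mu_\ell(H)\mu_u(T')$ | $(1-p)p^{2u-\ell}Q_u$ |
| $\ell-1$ | $\ell-1$ | $p^\ell\mu_{\ell-1}(H)\mu_{\ell-1}(T')$ | $\frac{4p^{\ell+1}}{1-p}Q_{\ell-1}$ |

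Every pair decomposes through finitely many steps of the first kind, followed by one step of another kind. Summing the geometric series and writing $\gamma_\ell=p^{2\ell}Q_\ell$, we obtain
$$\gamma_\ell=\frac59\sum_{u<\ell}\gamma_u+\frac{256}{405}\gamma_{\ell-1}.$$
Since $\frac{5/9}{0.85}+\frac{256/405}{1.85}<1$, induction gives $\gamma_\ell\le1.85^\ell$. By the Cauchy–Schwarz inequality and (8),
$$\sum_{(T,i)\in\mathcal A}\nu(T,i)\ge\frac{\delta^2N^2}{64Q_\ell}\ge\frac{\delta^2}{64}\Big(\frac4{1.85}\Big)^\ell\ge\frac{\delta^2N^{0.51}}{64}.$$
The last step uses $4/1.85>2.16>4.5^{0.51}$.

Count the times at which the process is in $\mathcal A$ and the next coin shows tails. The expected count is at least $\delta^2N^{0.51}/128$, so some run attains this number. Stop that run at its last counted time, and give the marked node a new last child $z$. Call the result $T^*$.

The marks at the counted times are distinct ancestors of $z$. Each of them recovers the tree of her own time by deleting the children she received afterwards. ∎

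The next theorem allows randomization, payments to buyers, and deficits on individual valuation profiles.

**Theorem 4.** *There is a constant $C$ such that, for every sufficiently large $n$, there are items and a distribution $F$ over monotone valuations with the following property. For every interim IC and IR mechanism, there is a tree network with $n'\le n$ buyers on which either the expected revenue is negative, or the expected welfare is less than*
$$C\,\frac{\log\log n}{\log n}\,Rev^*(n').$$

*Proof.* Let $k$ be large. Choose powers $n_1,\dots,n_k$ of $4.5$, each as small as possible subject to $n_1\ge k^{200k}$ and $n_{t+1}\ge k^2n_t$. Then $n_k=k^{O(k)}$, so we can take $k=\Theta(\log n/\log\log n)$ with $7n_k\le n$. Put
$$m_t=\lceil\sqrt{n_t}\rceil,\qquad \phi_t=m_t/n_t,\qquad w_t=k^t/m_t,\qquad\delta=2/k.$$

The items are the points of $[m_1]\times\dots\times[m_k]$. A *$t$-slab* is the set of points with a given $t$th coordinate. With probability $\phi_t$ a buyer is of *class $t$*. She then draws a number uniformly from $[0,w_t]$. This is her value for every bundle containing a $t$-slab, and other bundles are worth nothing to her. With the remaining probability her valuation is zero.

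Call a class-$t$ buyer *served* if her bundle contains a $t$-slab. Slabs of different classes intersect, so each outcome serves at most one class. The welfare of class $t$ is at most $m_tw_t=k^t$. Let $y^t_i(G)$ be the probability that buyer $i$ is served on the network $G$, given that she is of class $t$.

Suppose that on every tree with $n'\le7n_k$ buyers the mechanism has nonnegative expected revenue and expected welfare at least $(1600/k)Rev^*(n')$. Label each node by its sequence of child indices from the root, so that pruning preserves labels.

*Building the network.* We construct trees $G_t$ with at most $7n_t$ buyers and a leaf $z_t$. The tree $G_0$ consists of the seller alone, and $z_0=s$.

Given $G_{t-1}$ and a tree $T$ with $n_t/8\le|T|\le6n_t$, let $G_{t-1}[T]$ be obtained by identifying the root of $T$ with $z_{t-1}$. Its number $n'$ of buyers is between $n_t/8-1$ and $7n_t$.

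If these $n'$ buyers were all present, one could offer each of them a $t$-slab at price $w_t/2$ while supplies last. The number willing to buy is binomial with mean at least $m_t/16-1$. By Chebyshev's inequality, at least $m_t/20$ slabs are sold in expectation. So $Rev^*(n')\ge k^t/40$, and the mechanism has expected welfare at least $40k^{t-1}$ on $G_{t-1}[T]$.

Classes below $t$ contribute at most $k^{t-1}$ to this welfare. Classes above $t$ contribute at most $7n_t\sum_{u>t}k^u/n_u\le14k^{t-1}$. Class $t$ contributes at most $(k^t/n_t)\sum_iy_i^t$. Hence
$$\sum_iy^t_i(G_{t-1}[T])\ge25\,n_t/k.$$
The buyers of $G_{t-1}$ account for at most $n_t/k$ of this sum. The non-root nodes of $T$ with $y_i^t<\delta$ account for at most $12n_t/k$. So at least $12n_t/k\ge\delta|T|$ non-root nodes of $T$ have $y^t_i(G_{t-1}[T])\ge\delta$.

Apply Lemma 5 to these pairs $(T,i)$. Put $G_t=G_{t-1}[T^*]$ and $z_t=z$. Let $L_t$ be the set of ancestors provided by the lemma. Then
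$$|L_t|\ge\frac{\delta^2n_t^{0.51}}{128}\ge\frac{\delta^2k^{2k}}{128}\sqrt{n_t}.\tag{9}$$
All later stages are attached below $z_t$. So in the final network $G_k$, each $i\in L_t$ can, by withholding invitations, produce a network on which $y_i^t\ge\delta$.

*The cost of the obligations.* Let $b_i(G)\ge0$ be the expected utility of buyer $i$ on $G$ when her valuation is zero. Every type can report the zero valuation, so every type has expected utility at least $b_i(G)$. Total utility equals welfare minus revenue. Therefore
$$\sum_ib_i(G_k)\le k^k.$$
By the envelope formula [Myerson, 1981], a class-$t$ buyer with value $w_t$ has expected utility $b_i(G)+w_ty^t_i(G)$ on $G$. This type must not gain by withholding invitations. So for every $i\in L_t$,
$$b_i(G_k)+w_ty_i^t(G_k)\ge w_t\delta.$$
Summing and using (9), for large $k$,
$$\sum_{i\in L_t}y^t_i(G_k)\ge\delta|L_t|-k^km_t\ge0.9\,\delta|L_t|.$$

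Let $E_t$ be the event that some class-$t$ buyer is served on $G_k$. Let $J$ be the number of class-$t$ buyers in $L_t$. It is binomial with mean $\bar J=\phi_t|L_t|$, and $\bar J\ge\delta^2k^{2k}/128$ by (9). We have
$$0.9\,\delta\bar J\le\mathbb E[J\mathbf 1_{E_t}]\le\bar J\Pr[E_t]+\mathbb E|J-\bar J|\le\bar J\Pr[E_t]+\sqrt{\bar J}.$$
For large $k$ this gives $\Pr[E_t]\ge0.8\,\delta=1.6/k$ for every $t$. The $k$ events $E_t$ are disjoint, which is a contradiction. ∎

By IR, a mechanism's expected revenue is at most its expected welfare. Together with $Rev^*\le W^*$, this gives the following.

**Corollary 1.** *For general valuations and networks with at most $n$ buyers, no interim IC and IR mechanism guarantees more than an $O(\log\log n/\log n)$ fraction of the optimal revenue. The same bound holds for welfare if the expected revenue must be nonnegative.*

For interim IC mechanisms the welfare bound is tight up to the factor $\log\log n$. Draw $a$ uniformly from $\{0,\dots,\lfloor\log_2n\rfloor\}$. If at least $2^a$ buyers join, run the VCG auction among the first $2^a$ in breadth-first order. A buyer cannot change her rank, and her rivals are independent draws from $F$ whoever they are. So withholding invitations can change her expected utility only by cancelling the sale. Since $W^*(2m)\le2W^*(m)$, this mechanism obtains a $1/(2+2\log_2n)$ fraction of the optimal welfare without deficit.

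## 5 Conclusions

For subadditive buyers with a common prior, having to discover the market through its own participants costs only a constant factor in welfare, for any network and any number of items. The same holds for revenue with matroid-constrained additive buyers. With complements the cost is unbounded, even under weaker incentive and budget requirements.

Our constants are large and have not been optimized. The guarantees hold in expectation, whereas those of Li et al. [2019] hold profile by profile against a local benchmark. The active buyers can be found in polynomial time, but the menus of Theorem 2 may have exponentially many entries. It remains open whether constant multi-item guarantees survive when the buyers have different priors, when the prior is unknown, or when buyers can use false names.

## References

* S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *FOCS*, 2011.
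* K. Banihashem, M. Hajiaghayi, D. R. Kowalski, P. Krysta, J. Olkowski. Power of posted-price mechanisms for prophet inequalities. *SODA*, 2024.
* S. Chawla, T. Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685, 2026.
* S. Chawla, J. B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. *EC*, 2016. arXiv:1603.03806.
* J. Correa, A. Cristi. A constant factor prophet inequality for online combinatorial auctions. *STOC*, 2023.
* Y. Fang, M. Zhang, J. Liu, B. Khoussainov. Meta-mechanisms for combinatorial auctions over social networks. arXiv:2408.04555, 2024.
* M. Feldman, H. Fu, N. Gravin, B. Lucier. Simultaneous auctions are (almost) efficient. *STOC*, 2013.
* Y. Guo, D. Hao, B. Li, M. Xiao, B. Khoussainov. Strategyproofness and monotone allocation of auction in social networks. arXiv:2507.14472, 2025.
* Y. Huang, D. Hao, Z. Fan, Y. Guo, B. Li. Approximate revenue maximization for diffusion auctions. arXiv:2507.14470, 2025.
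* T. Kawasaki, N. Barrot, S. Takanashi, T. Todo, M. Yokoo. Strategy-proof and non-wasteful multi-unit auction via social network. *AAAI*, 2020.
* Y. Kovchegov, I. Zaliapin. Tokunaga self-similarity arises naturally from time invariance. arXiv:1803.03741, 2018.
* B. Li, D. Hao, D. Zhao, T. Zhou. Mechanism design in social networks. *AAAI*, 2017.
* B. Li, D. Hao, D. Zhao, M. Yokoo. Diffusion and auction on graphs. *IJCAI*, 2019. arXiv:1905.09604.
* B. Li, D. Hao, D. Zhao. Incentive-compatible diffusion auctions. *IJCAI*, 2020.
* X. Li, M. Li, Y. Cao, D. Zhao. Combinatorial diffusion auction design. arXiv:2410.22765, 2024.
* C. MacRury, R. Neogi, K. Pashkovich, S. Singla, S. M. Sundaram, C. Swamy. Efficient algorithms for online subadditive combinatorial allocations. arXiv:2610.09050, 2026.
* R. B. Myerson. Optimal auction design. *Mathematics of Operations Research*, 6:58–73, 1981.
* Y. Zhang, S. Zheng, D. Zhao. Optimal diffusion auctions. arXiv:2302.02580, 2023.
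* X. Zhang, Z. Li, Y. Cao, Y. Huang, H. Wang. Probabilistic mechanism design in diffusion auctions. arXiv:2605.17221, 2026.
* D. Zhao, B. Li, J. Xu, D. Hao, N. R. Jennings. Selling multiple items via social networks. *AAMAS*, 2018.
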